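\documentclass{amsart}

\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{claim}{Claim}
\newtheorem{pbm}{Problem}
\newtheorem{question}{Question}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\LC}{\mathcal C}
\newcommand{\IP}{\mathrm{IP}}
\newcommand{\Rea}{\operatorname{Re}}

\numberwithin{equation}{section}

\begin{document}

\title{Uniform recurrence and $\IP^*$-recurrence of linear operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We settle a question of Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris by constructing an operator on $\ell^1$ whose uniformly recurrent vectors are dense although no non-zero vector is $\IP^*$-recurrent. This operator is mixing and frequently hypercyclic, its powers can grow arbitrarily slowly, and it has an analogue on a reflexive space. We also separate $\IP^*$-recurrence from $\Delta^*$-recurrence, and we prove that on reflexive spaces $\Delta^*$-recurrence is equivalent to having a spanning set of unimodular eigenvectors.
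\end{abstract}

\maketitle

\section{Introduction}

Let $T$ be a bounded operator on a complex Banach space $X$. For $x\in X$ and $U\subset X$, we write $N(x,U):=\{n\ge 0:T^nx\in U\}$. The vector $x$ is \emph{recurrent} if $N(x,U)$ is infinite for every neighbourhood $U$ of $x$. It is \emph{hypercyclic} (resp.\ \emph{frequently hypercyclic}) if $N(x,U)$ is non-empty (resp.\ has positive lower density) for every non-empty open set $U$. An operator is hypercyclic or frequently hypercyclic if it has such a vector, and it is \emph{mixing} if for all non-empty open sets $U,V$ we have $T^n(U)\cap V\ne\emptyset$ for all large $n$.

The systematic study of recurrent operators began with Costakis, Manoussos and Parissis~\cite{CMP}. Stronger forms of recurrence are obtained by asking the return sets to be large, and three of them are classical in topological dynamics~\cite{F}. A set of non-negative integers is \emph{syndetic} if it is infinite and has bounded gaps. Given an increasing sequence $(n_i)$ of positive integers, the set of all sums $n_{i_1}+\dots+n_{i_s}$ with $i_1<\dots<i_s$ is called an \emph{$\IP$-set}, and the set of all differences $n_j-n_i$ with $i<j$ is called a \emph{$\Delta$-set}. The vector $x$ is said to be
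\begin{itemize}
\item \emph{uniformly recurrent} if $N(x,U)$ is syndetic,
\item \emph{$\IP^*$-recurrent} if $N(x,U)$ meets every $\IP$-set,
\item \emph{$\Delta^*$-recurrent} if $N(x,U)$ meets every $\Delta$-set,
\end{itemize}
for every neighbourhood $U$ of $x$. These definitions make sense for any continuous map. An operator is said to have one of these properties if the corresponding vectors are dense.

Every $\IP$-set contains a $\Delta$-set, and every set containing arbitrarily long intervals contains an $\IP$-set. Moreover, by compactness of finite-dimensional tori, a finite sum of \emph{unimodular eigenvectors} (eigenvectors with eigenvalue in the unit circle $\T$) is $\Delta^*$-recurrent. For a vector, we thus have
\[
\text{sum of unimodular eigenvectors}\ \Rightarrow\ \Delta^*\text{-rec.}\ \Rightarrow\ \IP^*\text{-rec.}\ \Rightarrow\ \text{uniformly rec.}
\]

On compact spaces, $\IP^*$-recurrent points are the distal points~\cite[Chapter 9]{F}, and many minimal systems have none. For operators, Bonilla, Grosse-Erdmann, L\'opez-Mart\'inez and Peris~\cite{BGLP} distinguished uniform recurrence from the weaker notions defined by densities. However, they found that uniform recurrence and $\IP^*$-recurrence coincide for power bounded operators, and they asked whether these notions can ever differ.

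\begin{pbm}{\cite[Question 6.3]{BGLP}}\label{p1}
Is there a uniformly recurrent operator which is not $\IP^*$-recurrent?
\end{pbm}

The best results that we know of are due to Grivaux and L\'opez-Mart\'inez~\cite{GL}. They proved that on a Hilbert space every uniformly recurrent vector lies in the closed span of the unimodular eigenvectors, and that the same holds for power bounded operators on reflexive spaces. In these two settings, the four properties above therefore define the same class of operators. Their work leaves two further problems open.

\begin{pbm}\label{p2}
Do the unimodular eigenvectors of a uniformly recurrent operator on a reflexive space span a dense subspace?
\end{pbm}

\begin{pbm}\label{p3}
Is every $\IP^*$-recurrent operator $\Delta^*$-recurrent?
\end{pbm}

Frequently hypercyclic operators without eigenvalues have recently been found on Hilbert space (see Zhao~\cite{Z}, who builds on an example of Steenbeck). They do not bear on these problems, since by \cite{GL} they have no non-zero uniformly recurrent vector.

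We solve the three problems. The first theorem identifies the part of the Hilbertian picture that survives on all reflexive spaces, and the other two show that the rest of it fails.

\begin{theorem}\label{thmA}
On a reflexive Banach space, every $\Delta^*$-recurrent vector lies in the closed span of the unimodular eigenvectors. Hence an operator on such a space is $\Delta^*$-recurrent if and only if its unimodular eigenvectors span a dense subspace.
\end{theorem}

\begin{theorem}\label{thmB}
Let $(\gamma_n)$ be a sequence of positive numbers tending to infinity. There exists an invertible operator $T$ on $\ell^1$, with $\|T^{\pm n}\|=O(\gamma_n)$, which is uniformly recurrent, mixing and frequently hypercyclic, and which has no non-zero $\IP^*$-recurrent vector. Such an operator also exists on a separable reflexive space.
\end{theorem}

\begin{theorem}\label{thmC}
There exists an invertible $\IP^*$-recurrent operator on $\ell^1$ which has no non-zero $\Delta^*$-recurrent vector. Such an operator also exists on a separable reflexive space.
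\end{theorem}

In particular, the power boundedness assumed in \cite{BGLP} and \cite{GL} cannot be relaxed to any prescribed unbounded rate of growth.

\section{Proof of Theorem~\ref{thmA}}

We first isolate two obstructions to recurrence in compact systems, which serve for all three theorems. Part (a) below is a form of the classical fact that non-trivial weakly mixing minimal systems have no distal point, and part (b) reflects the link between $\Delta^*$-recurrence and almost automorphy (see \cite[Chapter 9]{F} for both). If a map $R$ preserves a probability measure $\nu$, an \emph{eigenfunction} is a function $g\in L^2(\nu)$ such that $g\circ R=\lambda g$ for some $\lambda\in\T$. Constants are included.

\begin{claim}\label{compact}
Let $R$ be a continuous self-map of a compact metrizable space $Y$, let $x\in Y$ be a uniformly recurrent point with dense orbit, and let $\nu$ be an invariant probability measure.
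\begin{enumerate}[\upshape(a)]
\item If $\nu$ is weakly mixing and $x$ is $\IP^*$-recurrent, then $Y=\{x\}$.
\item If $x$ is $\Delta^*$-recurrent and $F\in C(Y)$ is orthogonal in $L^2(\nu)$ to every eigenfunction, then $F(x)=0$.
\end{enumerate}
\end{claim}

\begin{proof}
The system $(Y,R)$ is minimal. Hence, for every non-empty open set $V$, we have $\nu(V)>0$ and $N(x,V)$ is syndetic. In particular, $N(x,V)$ has an infinite intersection with every set of density $1$.

(a) Suppose that $Y\ne\{x\}$, and choose a non-empty open set $V_0$ with $x\notin\overline{V_0}$. Let $n_0=0$. Given a non-empty open set $V_{i-1}$, weak mixing shows that $V_{i-1}\cap R^{-n}V_{i-1}\neq\emptyset$ for all $n$ in a set of density $1$. We can therefore choose $n_i>n_{i-1}$ such that
\[
R^{n_i}x\in V_{i-1}\quad\text{and}\quad V_i:=V_{i-1}\cap R^{-n_i}V_{i-1}\ne\emptyset .
\]
The sets $V_i$ decrease and $R^{n_i}V_i\subset V_{i-1}$. By induction on $s$, it follows that $R^{n_{i_1}+\dots+n_{i_s}}x\in V_{i_1-1}\subset V_0$ whenever $1\le i_1<\dots<i_s$. Thus $N(x,Y\setminus\overline{V_0})$ misses an $\IP$-set, a contradiction.

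(b) Otherwise we may assume that $F(x)=2$. The conjugate of an eigenfunction is an eigenfunction, so $G:=\Rea F$ is also orthogonal to all eigenfunctions. By the Koopman--von Neumann theorem, for every Borel set $W$,
\[
\int_{R^{-d}W}G\,d\nu\longrightarrow 0\quad\text{as $d\to\infty$ along a set of density $1$.}
\]
The open set $W_1:=\{G<1\}$ is non-empty because $\int G\,d\nu=0$. Given a non-empty open set $W_i\subset W_1$, we choose $d_i\in N(x,W_i)$, $d_i\ge1$, such that
\[
\int_{R^{-d_i}W_i}G\,d\nu<\nu(W_i)=\nu(R^{-d_i}W_i).
\]
Then $W_{i+1}:=W_1\cap R^{-d_i}W_i$ is open and non-empty. Since $R^{d_j}x\in W_j$ and $R^{d_i}W_{i+1}\subset W_i$, we get $R^{d_i+\dots+d_j}x\in W_i\subset W_1$ for all $i\le j$. Hence $N(x,\{G>1\})$ misses the $\Delta$-set of the sequence $n_j=d_1+\dots+d_j$, a contradiction.
\end{proof}

Note that a uniformly recurrent vector $x$ of an operator $T$ has a bounded orbit. Indeed, for some $q$, this orbit is contained in $\bigcup_{i\le q}T^i(B(x,1))$.

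Now let $X$ be reflexive and let $x$ be $\Delta^*$-recurrent for $T$. The weak closure $Y$ of the orbit of $x$ is weakly compact and metrizable, and $x$ is still $\Delta^*$-recurrent for the weak topology. Let $\nu$ be an invariant probability measure on $Y$, and let $F\in X^*$ vanish on all unimodular eigenvectors. If $g\circ T=\lambda g$ in $L^2(\nu)$ with $\lambda\in\T$, then the vector $v:=\int_Y\overline{g(z)}\,z\,d\nu(z)$ satisfies
\[
Tv=\lambda\int_Y\overline{g(Tz)}\,Tz\,d\nu(z)=\lambda v.
\]
Therefore $\int F\bar g\,d\nu=F(v)=0$. Claim~\ref{compact}(b) gives $F(x)=0$, and the Hahn--Banach theorem completes the proof.\qed

\section{Proof of Theorem~\ref{thmB}}

\subsection{Construction of the operator $T$}\label{constr}
Our operator has some resemblance to the chaotic, non frequently hypercyclic operator of Menet~\cite{M}. In that construction, $\ell^1$ is cut into finite blocks, and the recurrence of the finite sequences is built into the definition: they are all periodic. The lengths of the blocks increase so fast that a late block influences the early ones only after a very long time. This makes it possible to follow the orbit of an \emph{arbitrary} vector, one time scale after another.

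Our operator also has blocks and separated scales, but it is built on the words of a minimal subshift rather than on periodic cycles. The finite sequences are then uniformly recurrent, and the separation of scales will force every orbit to inherit the weak mixing of the subshift. For $p=1$, the space below is a Lipschitz-free space over an ultrametric Cantor set. Such spaces are known to be isomorphic to $\ell^1$~\cite{CD}, and the dynamics of operators induced on Lipschitz-free spaces is studied in \cite{ACP}. We prove directly what we need.

The construction depends on the following parameters:
\begin{itemize}
\item an exponent $p\in\{1,2\}$;
\item an infinite minimal subshift $K\subset A^{\Z}$ over a finite alphabet, with shift map $S$, and a point $y_*\in K$;
\item a sequence $(L_k)_{k\ge0}$ of positive integers such that
\begin{equation}\label{double}
L_{k+1}\ge 2L_k .
\end{equation}
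\end{itemize}

Let $\LC_L$ be the space of complex functions on $K$ that depend only on the coordinates in $[-L,L]$, and let $\LC:=\bigcup_L\LC_L$. We denote by $\LC^*$ the space of all linear forms on $\LC$. It contains the complex Borel measures on $K$, whose total variation norm is written $\|\cdot\|_{\rm var}$. For $\xi\in\LC^*$, we let
\[
|\xi|_L:=\sup\{|\xi(\varphi)|:\varphi\in\LC_L,\ \|\varphi\|_\infty\le1\},\qquad
\|\xi\|:=\Big(\sum_{k\ge0}\big(2^{-k}|\xi|_{L_k}\big)^p\Big)^{1/p}.
\]
The space and the operator are
\[
X:=\{\xi\in\LC^*:\xi(1)=0,\ \|\xi\|<\infty\},\qquad (T\xi)(\varphi):=\xi(\varphi\circ S).
\]
The map $T$ is defined on all of $\LC^*$, independently of $(L_k)$, and $T\delta_y=\delta_{Sy}$. By definition,
\begin{equation}\label{eval}
|\xi(\varphi)|\le 2^k\|\xi\|\,\|\varphi\|_\infty\quad\text{for every }\varphi\in\LC_{L_k}.
\end{equation}

We also equip $X$ with the topology $\tau$ of pointwise convergence on $\LC$. It is coarser than the norm topology, and it is metrizable because $\LC$ has countable dimension. The map $T$ is $\tau$-continuous and the norm is $\tau$-lower semicontinuous. By \eqref{eval} and Tychonoff's theorem, closed balls of $X$ are $\tau$-compact.

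We now describe the blocks. For $y\in K$ and $k\ge0$, let $[y]_k$ be the set of points of $K$ that agree with $y$ on $[-L_k,L_k]$, and let $[y]_{-1}:=K$. We call these sets the cylinders of level $k$. As the forward orbit of $y_*$ is dense, we can choose finite sets
\[
\{y_*\}=E_{-1}\subset E_0\subset E_1\subset\dots\subset\{S^ny_*:n\ge0\}
\]
such that $E_k$ has exactly one point in each cylinder of level $k$. For $k\ge0$ and $y\in D_k:=E_k\setminus E_{k-1}$, let $y'$ be the point of $E_{k-1}$ in $[y]_{k-1}$, and let
\[
e_y:=2^k(\delta_y-\delta_{y'}).
\]
The vectors $e_y$, $y\in D_k$, form the $k$-th block. We also set
\[
Q_k\xi:=\sum_{y\in E_k}\xi(1_{[y]_k})\,\delta_y .
\]
This measure agrees with $\xi$ on $\LC_{L_k}$, and $\|Q_k\xi\|_{\rm var}=|\xi|_{L_k}$.

\begin{claim}\label{basis}
The vectors $e_y$ form a basis of $X$ which is equivalent to the canonical basis of $\big(\bigoplus_{k\ge0}\ell^1(D_k)\big)_{\ell^p}$. In particular, $X$ is isomorphic to $\ell^1$ if $p=1$, and $X$ is separable and reflexive if $p=2$.
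\end{claim}

\begin{proof}
For $\xi\in\LC^*$ with $\xi(1)=0$ and $y\in D_k$, let $x_y:=2^{-k}\xi(1_{[y]_k})$. We have $Q_{-1}\xi=0$. Grouping the cylinders of level $k$ according to the cylinder of level $k-1$ that contains them, we get
\[
Q_k\xi-Q_{k-1}\xi=\sum_{y\in D_k}x_ye_y .
\]
Let $s_k:=\sum_{y\in D_k}|x_y|$. Since $\|e_y\|_{\rm var}=2^{j+1}$ for $y\in D_j$,
\[
s_k\le 2^{-k}|\xi|_{L_k}=2^{-k}\|Q_k\xi\|_{\rm var}\le 2\sum_{j\le k}2^{j-k}s_j .
\]
By Young's inequality, $\|(s_k)\|_{\ell^p}\le\|\xi\|\le4\|(s_k)\|_{\ell^p}$.

It remains to see that every family $(x_y)$ arises in this way. If $y\in D_k$ and $k\ge1$, then $e_y$ vanishes on $\LC_{L_{k-1}}$, so $\sum_yx_ye_y$ defines an element of $\LC^*$ that vanishes at $1$. Its coefficients are the given ones, because for $z\in D_j$ the number $2^{-j}e_y(1_{[z]_j})$ equals $1$ if $y=z$ and $0$ otherwise.
\end{proof}

A \emph{finite sequence} will mean a finite linear combination of the $e_y$. The map $Q_k$ is the projection of $X$ onto the blocks $0,\dots,k$. The separation of scales takes the following form, for every $\xi\in X$:
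\begin{equation}\label{scale}
\|Q_k\xi\|_{\rm var}\le2^k\|\xi\|,\qquad (T^n\xi)(\varphi)=(T^nQ_k\xi)(\varphi)\quad\text{whenever }\varphi\circ S^n\in\LC_{L_k}.
\end{equation}
The time during which the later blocks remain invisible is thus of the order of $L_k$, which we are free to choose, whereas the bound $2^k$ does not depend on this choice.

\begin{claim}\label{powers}
$T$ is an invertible operator on $X$, and $\|T^n\|\le2^{k+1}$ whenever $|n|\le L_k$.
\end{claim}

\begin{proof}
If $|n|\le L_k$, then \eqref{double} gives $L_j+|n|\le L_{j+k+1}$ for every $j\ge0$. Hence $|T^n\xi|_{L_j}\le|\xi|_{L_{j+k+1}}$, and $\|T^n\xi\|\le2^{k+1}\|\xi\|$.
\end{proof}

\subsection{Choice of the parameters}\label{choice}
Rudolph~\cite{R} constructed a mixing, non-atomic automorphism of zero entropy with \emph{minimal self-joinings of all orders}. This means that each of its ergodic $r$-fold self-joinings is a product of off-diagonal measures, and is therefore isomorphic to a Cartesian power of the automorphism. By Krieger's theorem~\cite{Kr}, every non-atomic ergodic automorphism of finite entropy is isomorphic to a minimal, uniquely ergodic subshift over a finite alphabet.

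We take for $K$ such a model of Rudolph's automorphism, with invariant measure $m$, and for $y_*$ any point of $K$. We still write $S$ for the diagonal action on a power of $K$. By unique ergodicity, every invariant probability measure on $K^r$ is a self-joining. Its ergodic components are thus mixing, and we conclude that
\begin{equation}\label{H}
\text{no invariant probability measure on $K^r$, $r\ge1$, has an eigenvalue }\lambda\ne1.
\end{equation}

For a function $\Phi$ on a space on which a map $R$ acts, we write
\[
A_N^\lambda\Phi:=\frac1N\sum_{n=0}^{N-1}\lambda^{-n}\,\Phi\circ R^n\qquad(\lambda\in\T).
\]
If $\nu$ is invariant, $\Phi\in L^2(\nu)$ and $g$ is an eigenfunction with eigenvalue $\lambda$, then
\begin{equation}\label{pair}
\langle\Phi,g\rangle=\langle A_N^\lambda\Phi,g\rangle\quad\text{for every }N\ge1 .
\end{equation}
The next claim is a variant of the uniform Wiener--Wintner theorem (see Robinson~\cite{Ro}).

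\begin{claim}\label{WW}
Let $R$ be a homeomorphism of a compact metrizable space $\Omega$, let $\Lambda\subset\T$ be closed and let $\Phi\in C(\Omega)$. Assume that, for every invariant probability measure, $\Phi$ is orthogonal to all eigenfunctions with eigenvalue in $\Lambda$. Then $\sup_{\lambda\in\Lambda}\|A_N^\lambda\Phi\|_\infty\to0$.
\end{claim}

\begin{proof}
Otherwise there are $c>0$, $N_j\to\infty$, $\omega_j\in\Omega$ and $\lambda_j\in\Lambda$ such that $|A_{N_j}^{\lambda_j}\Phi(\omega_j)|\ge c$. After passing to a subsequence, we may assume that $\lambda_j\to\lambda\in\Lambda$ and that, in the weak$^*$ topology,
\[
\frac1{N_j}\sum_{n<N_j}\delta_{R^n\omega_j}\to\nu,\qquad\frac1{N_j}\sum_{n<N_j}\lambda_j^{-n}\delta_{R^n\omega_j}\to\sigma .
\]
Then $\nu$ is an invariant probability measure and $|\sigma(\Phi)|\ge c$. For $f\in C(\Omega)$, we have $|\sigma(f)|\le\int|f|\,d\nu$ and $\sigma(f\circ R)=\lambda\sigma(f)$. The inequality provides $g\in L^2(\nu)$ such that $\sigma(f)=\langle f,g\rangle$, and the identity then gives $g\circ R=\lambda g$. Hence $\sigma(\Phi)=\langle\Phi,g\rangle=0$, a contradiction.
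\end{proof}

For $\varphi\in\LC$, we define $h_\varphi$ on $\LC^*$ by $h_\varphi(\xi):=\exp(i\Rea\xi(\varphi))$. Its averages $A_N^\lambda h_\varphi$ are taken with respect to $T$.

\begin{claim}\label{meas}
Let $\varphi\in\LC$, let $C>0$ and let $\Lambda\subset\T\setminus\{1\}$ be compact. Then $A_N^\lambda h_\varphi(\xi)\to0$ as $N\to\infty$, uniformly over $\lambda\in\Lambda$ and over the measures $\xi$ with $\|\xi\|_{\rm var}\le C$.
\end{claim}

\begin{proof}
We have $\Rea\xi(\varphi\circ S^n)=\frac12\big(\xi(\varphi\circ S^n)+\bar\xi(\bar\varphi\circ S^n)\big)$. For $r\ge1$, the $r$-th power of this number is therefore the mean of the $2^r$ integrals
\[
\int_{K^r}(\psi_1\otimes\dots\otimes\psi_r)\circ S^n\;d(\xi_1\otimes\dots\otimes\xi_r),\qquad(\psi_i,\xi_i)\in\{(\varphi,\xi),(\bar\varphi,\bar\xi)\}.
\]
Expanding the exponential, we obtain
\[
|A_N^\lambda h_\varphi(\xi)|\le\frac{2}{N|\lambda-1|}+\sum_{r\ge1}\frac{C^r}{r!}\max_{\psi_i\in\{\varphi,\bar\varphi\}}\|A_N^\lambda(\psi_1\otimes\dots\otimes\psi_r)\|_\infty .
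\]
By \eqref{H} and Claim~\ref{WW}, each term tends to $0$ uniformly on $\Lambda$. Since the $r$-th term of the series is at most $(C\|\varphi\|_\infty)^r/r!$, the result follows.
\end{proof}

Let $(\varphi_j)_{j\ge1}$ enumerate the functions of $\LC$ with values in $\mathbb Q+i\mathbb Q$. By Claim~\ref{meas} and unique ergodicity, for each $k\ge1$ there is an integer $N_k$ such that, for all $j\le k$,
\begin{equation}\label{c1}
|A_{N_k}^\lambda h_{\varphi_j}(\xi)|\le\frac1k\quad\text{whenever}\quad|\lambda-1|\ge\frac1k\ \text{ and }\ \|\xi\|_{\rm var}\le4^k,
\end{equation}
\begin{equation}\label{c2}
\Big\|A^1_{N_k}\varphi_j-\int\varphi_j\,dm\Big\|_\infty\le4^{-k}.
\end{equation}
These conditions do not involve $(L_k)$. We finally choose $(L_k)$ satisfying \eqref{double} and increasing so fast that, for every $k\ge1$,
\begin{equation}\label{c3}
\varphi_j\circ S^n\in\LC_{L_k}\quad\text{for all }j\le k\text{ and }0\le n<N_k,
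\end{equation}
and $\gamma_n\ge2^k$ for all $n>L_k$. If $k\ge2$ and $L_{k-1}<n\le L_k$, Claim~\ref{powers} then gives $\|T^{\pm n}\|\le4\gamma_n$. The estimate $\|T^{\pm n}\|=O(\gamma_n)$ is unaffected by passing to an equivalent norm.

\subsection{$T$ is uniformly recurrent, mixing and frequently hypercyclic}\label{positive}
The following claim holds for every choice of the parameters.

\begin{claim}\label{finite}
For every finite sequence $u$, there is a continuous map $\Phi_u:K\to X$ such that $\Phi_u\circ S=T\circ\Phi_u$ and $\Phi_u(y_*)=u$. In particular, $u$ is uniformly recurrent, and it is $\IP^*$-recurrent if $y_*$ is.
\end{claim}

\begin{proof}
By the choice of the sets $E_k$, we can write $u=\sum_{n=0}^qc_n\delta_{S^ny_*}$ with $\sum_nc_n=0$. Let
\begin{equation}\label{Phi}
\Phi_u(y):=\sum_{n=0}^qc_n\delta_{S^ny}.
\end{equation}
If $z\in[y]_k$, then $\|\delta_y-\delta_z\|\le2\sum_{j>k}2^{-j}=2^{1-k}$. Hence $\Phi_u$ is continuous. Moreover, $N(u,U)=N(y_*,\Phi_u^{-1}(U))$ for every $U\subset X$, and $y_*$ is uniformly recurrent because $K$ is minimal.
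\end{proof}

To obtain the other two properties, we sum independent random vectors, a device used by Grivaux~\cite{G} with eigenvectors in place of the maps $\Phi_u$.

\begin{claim}\label{mixing}
$T$ has a strongly mixing invariant probability measure with full support.
\end{claim}

\begin{proof}
Let $(u_j)_{j\ge1}$ be a dense sequence of finite sequences, let $u_0:=0$ and let $\Psi_j:=\Phi_{u_j-u_{j-1}}$. Evaluating \eqref{Phi} on $\LC$, we see that $\int\Psi_j\,dm=0$. By the law of large numbers for bounded random vectors in a separable Banach space, there is an integer $q_j$ such that
\[
G_j(y_1,\dots,y_{q_j}):=\frac1{q_j}\sum_{i=1}^{q_j}\Psi_j(y_i)\quad\text{satisfies}\quad\int\|G_j\|\,dm^{\otimes q_j}\le2^{-j}.
\]
We regard the $G_j$ as independent random vectors on $\Omega:=\prod_jK^{q_j}$, equipped with the product of the measures $m$. The series $G:=\sum_jG_j$ converges almost surely, and $G\circ S=T\circ G$. The law $\mu$ of $G$ is therefore $T$-invariant. It is strongly mixing because the diagonal action on $\Omega$ is.

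Let $v\in X$ and $\varepsilon>0$, and choose $j$ such that $\|u_j-v\|<\varepsilon$ and $2^{-j}<\varepsilon$. The map $G_1+\dots+G_j$ is continuous and takes the value $u_j$ when all variables equal $y_*$. As $m$ has full support, $\|G_1+\dots+G_j-u_j\|<\varepsilon$ with positive probability. The remainder $\sum_{i>j}G_i$ is independent of this event, and its expected norm is less than $\varepsilon$. Hence $\mu(B(v,3\varepsilon))>0$.
\end{proof}

By Claims~\ref{basis} and~\ref{finite}, $T$ is uniformly recurrent. By Claim~\ref{mixing}, $T$ is mixing, and Birkhoff's ergodic theorem shows that $\mu$-almost every vector is frequently hypercyclic.

\subsection{$T$ is not $\IP^*$-recurrent}
We now use the separation of scales to pass from measures on $K$ to arbitrary vectors of $X$. Since $X$ is separable and its norm is $\tau$-lower semicontinuous, the Borel sets are the same for $\tau$ and for the norm, and they are generated by the maps $\xi\mapsto\xi(\varphi)$, $\varphi\in\LC$.

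\begin{claim}\label{allwm}
Every ergodic $T$-invariant probability measure on $X$ is weakly mixing.
\end{claim}

\begin{proof}
Let $\xi\in X$, $j\ge1$ and $\lambda\in\T\setminus\{1\}$. For large $k$, we have $k\ge j$, $|\lambda-1|\ge1/k$ and $\|\xi\|\le2^k$, so that $\|Q_k\xi\|_{\rm var}\le4^k$. It then follows from \eqref{scale}, \eqref{c3} and \eqref{c1} that
\[
|A_{N_k}^\lambda h_{\varphi_j}(\xi)|=|A_{N_k}^\lambda h_{\varphi_j}(Q_k\xi)|\le\frac1k .
\]
Hence $A_{N_k}^\lambda h_{\varphi_j}\to0$ at every point of $X$.

Let $\nu$ be an invariant probability measure and let $g$ be an eigenfunction with eigenvalue $\lambda\neq1$. By \eqref{pair} and dominated convergence, $\int h_{\varphi_j}\bar g\,d\nu=0$ for every $j$. By continuity, $\int h_\varphi\bar g\,d\nu=0$ for every $\varphi\in\LC$. In other words, for each $L$, the image of the complex measure $\bar g\,\nu$ in the finite-dimensional space $\LC_L^*$ has zero Fourier transform. All these images vanish, and thus $g=0$. An ergodic measure with no eigenvalue other than $1$ is weakly mixing.
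\end{proof}

\begin{claim}\label{nofix}
$T$ has no non-zero fixed point.
\end{claim}

\begin{proof}
Let $\xi\in X$ satisfy $T\xi=\xi$, and let $k\ge j$. Since $\xi(1)=0$, we deduce from \eqref{c3}, \eqref{eval} and \eqref{c2} that
\[
|\xi(\varphi_j)|=\Big|\xi\Big(A^1_{N_k}\varphi_j-\int\varphi_j\,dm\Big)\Big|\le2^{-k}\|\xi\| .
\]
Letting $k\to\infty$, we get $\xi(\varphi_j)=0$ for all $j$, and so $\xi=0$.
\end{proof}

\begin{claim}\label{noIP}
$T$ has no non-zero $\IP^*$-recurrent vector.
\end{claim}

\begin{proof}
Let $x$ be $\IP^*$-recurrent. Its orbit is bounded, so the $\tau$-closure $Y$ of this orbit is a $\tau$-compact metrizable subset of $X$ which is invariant under $T$. Since $\tau$ is coarser than the norm topology, $x$ is an $\IP^*$-recurrent point of $(Y,\tau)$. The compact system $(Y,T)$ has an ergodic probability measure, which is weakly mixing by Claim~\ref{allwm}. Claim~\ref{compact}(a) gives $Y=\{x\}$, and Claim~\ref{nofix} gives $x=0$.
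\end{proof}

In view of Claim~\ref{basis}, the cases $p=1$ and $p=2$ give the two assertions of Theorem~\ref{thmB}.\qed

\section{Proof of Theorem~\ref{thmC}}

\subsection{Construction of the operator}
We apply the construction of Section~\ref{constr} to the Thue--Morse subshift $K\subset\{-1,1\}^{\Z}$, which is invariant under $y\mapsto-y$. A function $\varphi$ on $K$ is \emph{odd} if $\varphi(-y)=-\varphi(y)$ for all $y$. We use the following classical facts (see \cite{Ke,Q}).
\begin{enumerate}[(i)]
\item $K$ is infinite, minimal and uniquely ergodic.
\item For its invariant measure $m$, every odd function in $L^2(m)$ is orthogonal to all eigenfunctions.
\item The image of $K$ under $\partial y:=(y_ny_{n+1})_{n\in\Z}$ is the period-doubling subshift. It contains a Toeplitz sequence, that is, a sequence $t$ such that for each $n\in\Z$ there is $q\ge1$ with $t_{n+ql}=t_n$ for all $l\in\Z$.
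\end{enumerate}
We choose $y_*\in K$ such that $\partial y_*$ is a Toeplitz sequence.

Let $(\varphi_j)_{j\ge1}$ now enumerate the odd functions of $\LC$ with values in $\mathbb Q+i\mathbb Q$. By (i), (ii) and Claim~\ref{WW}, there are integers $N_k$ such that
\begin{equation}\label{c4}
\|A_{N_k}^\lambda\varphi_j\|_\infty\le4^{-k}\quad\text{for all }\lambda\in\T\text{ and }j\le k .
\end{equation}
We choose $(L_k)$ satisfying \eqref{double} and \eqref{c3}, and we obtain a space $X$ and an invertible operator $T$.

For $\varphi\in\LC$, let $\varphi^-(y):=\frac12(\varphi(y)-\varphi(-y))$. The formula $(P\xi)(\varphi):=\xi(\varphi^-)$ defines a contractive, $\tau$-continuous projection of $X$ that commutes with $T$. Its range $X^-$ is $\tau$-closed in $X$, and it is infinite-dimensional because it contains all the measures $\delta_y-\delta_{-y}$. If $p=2$, then $X^-$ is separable and reflexive. If $p=1$, then $X^-$ is isomorphic to $\ell^1$, as is every infinite-dimensional complemented subspace of $\ell^1$~\cite{P}. We consider the restriction $T^-$ of $T$ to $X^-$, which is invertible.

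\subsection{$T^-$ is $\IP^*$-recurrent but not $\Delta^*$-recurrent}

\begin{claim}
$T^-$ is $\IP^*$-recurrent.
\end{claim}

\begin{proof}
We first check the known fact that $y_*$ is $\IP^*$-recurrent. Every $\IP$-set belongs to an idempotent ultrafilter $\mathcal U$ on the positive integers, and such an ultrafilter contains the set of multiples of $q$ for every $q\ge1$~\cite[Chapter 5]{HS}. Let $z:=\lim_{\mathcal U}S^ny_*$. As $\partial y_*$ is a Toeplitz sequence, $\partial z=\partial y_*$, and so $z=\pm y_*$. Idempotence gives $\lim_{\mathcal U}S^nz=z$. If $z=-y_*$, this limit would equal $-z$, which is impossible. Hence $z=y_*$. Every return set of $y_*$ to one of its neighbourhoods thus belongs to $\mathcal U$, and so meets the given $\IP$-set.

By Claim~\ref{finite}, every finite sequence $u$ is $\IP^*$-recurrent. So is $Pu$, and these vectors are dense in $X^-$.
\end{proof}

\begin{claim}
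$T^-$ has no non-zero $\Delta^*$-recurrent vector.
\end{claim}

\begin{proof}
Let $x\in X^-$ be $\Delta^*$-recurrent. The $\tau$-closure $Y$ of its orbit is a bounded, $\tau$-compact subset of $X^-$. Let $\nu$ be an invariant probability measure on $Y$, and let $F_j(\xi):=\xi(\varphi_j)$. For $\xi\in Y$, $\lambda\in\T$ and $k\ge j$, it follows from \eqref{c3}, \eqref{eval} and \eqref{c4} that
\[
|A_{N_k}^\lambda F_j(\xi)|=|\xi(A_{N_k}^\lambda\varphi_j)|\le2^{-k}\|\xi\| .
\]
By \eqref{pair}, $F_j$ is orthogonal to every eigenfunction of $(Y,\nu,T)$. Claim~\ref{compact}(b) shows that $x(\varphi_j)=0$ for all $j$. Thus $x$ vanishes on the odd functions of $\LC$, and $x=Px=0$.
\end{proof}

This proves Theorem~\ref{thmC}.\qed

\section{Conclusion and remarks}

Figure~\ref{fig} collects the relations between the strong forms of recurrence for operators on reflexive spaces.

\begin{figure}[ht]
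\[
\begin{array}{ccc}
\text{(1) dense periodic vectors}&&\\
\Downarrow&&\\
\text{(2) spanning unimodular eigenvectors}&\Longleftrightarrow&\text{(3) $\Delta^*$-recurrent}\\
&&\Downarrow\\
&&\text{(4) $\IP^*$-recurrent}\\
&&\Downarrow\\
&&\text{(5) uniformly recurrent}
\end{array}
\]
\caption{Strong forms of recurrence on reflexive Banach spaces}
\label{fig}
\end{figure}

The implication $(3)\Rightarrow(2)$ is Theorem~\ref{thmA}, and the others were recalled in the introduction. None of the vertical arrows can be reversed:
\begin{itemize}
\item if $\lambda\in\T$ is not a root of unity, then $\lambda I$ satisfies (2) but not (1);
\item the operator of Theorem~\ref{thmC} satisfies (4) but not (3);
\item the operator of Theorem~\ref{thmB} satisfies (5) but not (4).
\end{itemize}
This contrasts with Hilbert spaces, where (2)--(5) are equivalent~\cite{GL}.

Apart from the mixing of $m$, used in Claim~\ref{mixing}, the proof of Theorem~\ref{thmB} only requires $K$ to be an infinite, minimal, uniquely ergodic subshift satisfying \eqref{H}. The Chacon subshift, generated by the words $B_0=0$ and $B_{n+1}=B_nB_n1B_n$, is an explicit example, since it is weakly mixing and has minimal self-joinings~\cite{JRS}. With this choice, the measure of Claim~\ref{mixing} is weakly mixing, and all the conclusions of the theorem other than mixing are obtained in the same way.

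By taking direct sums with the identity, we see that properties (3), (4) and (5) are pairwise distinct on every Banach space with a complemented copy of $\ell^1$, for instance on $L^1[0,1]$. Our argument depends on the fact that each block carries an $\ell^1$-norm, since this provides the bound on the total variation in \eqref{scale}. We do not know how far from a Hilbert space one has to go.

\begin{question}
Is there a uniformly recurrent operator which is not $\IP^*$-recurrent on $c_0$, or on $\ell^p$ for some $p\in\mathopen]1,\infty\mathclose[\setminus\{2\}$? Is there one on some uniformly convex space?
\end{question}

\end{document}
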